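\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ro}{\mathring{r}}
\newcommand{\cR}{\mathcal R}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{defn}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}

\title{The Lee Form and Hermitian Solutions of the Einstein-Maxwell Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
LeBrun proved that a strongly Hermitian solution of the Einstein-Maxwell equations on a complex surface is globally conformally K\"ahler, unless it is Einstein and anti-self-dual. We give a short, self-contained proof. Uniqueness for a scalar linear ordinary differential equation replaces the analysis of nodal sets, and a calculation with a holomorphic $2$-form reduces the Einstein case to the same principle.
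\end{abstract}

Consider a Riemannian metric $h$ and a real $2$-form $F$ on an oriented $4$-manifold $M$. The {\em Einstein-Maxwell equations} for this pair are
\begin{equation}\label{em}
dF=0,\qquad d\star F=0,\qquad \big[r+F\circ F\big]_0=0 .
\end{equation}
Here $r$ is the Ricci tensor, $[\ ]_0$ means trace-free part, and $2$-tensors are identified with endomorphisms of $TM$ by the rule $\psi(X,Y)=h(\psi X,Y)$. Our manifolds are connected, complex surfaces carry the complex orientation, and all tensors are smooth unless we say otherwise.

Apostolov, Calderbank and Gauduchon \cite{acg} showed how to obtain solutions of \eqref{em} by conformally rescaling K\"ahler metrics. The conformal factor comes from a {\em real holomorphy potential}, meaning a real function whose gradient has holomorphic $(1,0)$ part, or equivalently one whose Hessian is $J$-invariant. LeBrun \cite{leb} then found that these solutions are essentially characterized by a pointwise condition.

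\begin{defn}
A solution $(h,F)$ of \eqref{em} on a complex surface $(M^4,J)$ is {\em strongly Hermitian} if $h(J\cdot,J\cdot)=h$ and $F(J\cdot,J\cdot)=F$.
\end{defn}

The purpose of this note is to give a simpler proof of his main theorem, in which neither compactness nor completeness is assumed.

\begin{main}[LeBrun]\label{general}
If $(h,F)$ is a strongly Hermitian solution on a complex surface $(M^4,J)$, then $h$ has constant scalar curvature, and at least one of the following holds:
\begin{enumerate}
\item[\rm (i)] $h$ is Einstein and anti-self-dual;
\item[\rm (ii)] $h=f^{-2}g$, where $g$ is a K\"ahler metric on $(M,J)$ and $f>0$ is a real holomorphy potential for $g$, and the self-dual part $F^+$ of $F$ is a constant multiple of the K\"ahler form $\omega$ of $g$.
\end{enumerate}
Conversely, let $f>0$ be a real holomorphy potential on a K\"ahler surface $(M,g,J)$, and suppose that $h=f^{-2}g$ has constant scalar curvature. Then exactly one $2$-form $F$ with $F^+=\omega$ makes $(h,F)$ a solution of \eqref{em}, and this solution is strongly Hermitian.
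\end{main}

The proof, given in \S\ref{structure}, also yields the compact version.

\begin{main}[LeBrun]\label{compact}
Every strongly Hermitian solution on a compact complex surface satisfies {\rm (ii)}.
\end{main}

There are two difficulties. The first is that $g$ is a constant times $|F^+|h$, so zeros of $F^+$ must be excluded. In \cite{leb} this is done by bounding the Hausdorff dimension of the zero set with a theorem of B\"ar \cite{baer}, extending a Killing field across that set by means of Jacobi fields, and showing that the set does not locally disconnect $M$. We observe instead that $F^+=\phi\,\Omega$, where $\Omega=h(J\cdot,\cdot)$, and that the equation $dF^+=0$ reads
$$d\phi=-\phi\,\theta ,$$
where $\theta$ is the Lee form. Since $\theta$ is defined on all of $M$, a solution with one zero vanishes identically.

The second difficulty is the case $F^+\equiv 0$, when $h$ is Einstein. Here \cite{leb} appeals, by way of \cite{lebhem}, to the Riemannian Goldberg-Sachs theorem \cite{gs,pb,aggs} and to theorems of Derdzi\'nski \cite{derd} and Boyer \cite{boy}. (The Goldberg-Sachs theorem also gives another route to conformal K\"ahlerity on compact surfaces with $b_1$ even; see \cite[\S1.1]{am}.) We assume none of these results. By differentiating one structure equation, we show that a component $w$ of the self-dual Weyl curvature $W_+$ determines all of $W_+$ and satisfies $dw=-\frac32w\,\theta$, so that the same observation applies again. Theorem \ref{general} thus rests only on textbook curvature identities. For Theorem \ref{compact} we add Stokes' theorem, and Bochner's theorem \cite{bes} that a compact manifold of positive Ricci curvature has $b_1=0$.

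The local facts involved are known. Conformal K\"ahlerity on the set where $F^+\neq0$ is in \cite{leb}; compare also Tod \cite{tod}. The relation between $w$ and $\theta$ is due to Derdzi\'nski and Apostolov-Gauduchon \cite{derd,aggs}; see \cite[Proposition 2]{agsd}. Krasnov and Shaw \cite{ks} derive Derdzi\'nski's K\"ahler metric from the structure equations of $\Lambda^+$, taking the degeneracy of $W_+$ as a hypothesis. Our proof of that degeneracy follows the classical Goldberg-Sachs strategy of commuting derivatives in the Bianchi identity, and is closest to the treatment of Gover, Hill and Nurowski \cite{ghn}. With a holomorphic $2$-form in the frame, it comes down to $\db^2=0$.

For completeness, \S\ref{examples} verifies the remaining main result of \cite{leb}, using LeBrun's metrics in a convenient normalization.

\begin{main}[LeBrun]\label{pairs}
Suppose that a K\"ahler class on $\CP_1\times\CP_1$ gives one factor more than twice the area of the other. Then it contains two K\"ahler metrics from which Theorem \ref{general} produces geometrically distinct solutions of \eqref{em}.
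\end{main}

\section{Preliminaries}\label{prelim}

We first recall the relation between \eqref{em} and the scalar curvature $s$ of $h$; cf.\ \cite[Proposition 5]{acg} and \cite[Proposition 1]{leb}. As endomorphisms, elements of $\Lambda^+$ commute with elements of $\Lambda^-$, and the product of such a pair is symmetric and trace-free. A non-zero element of either bundle squares to a negative multiple of the identity. The last equation of \eqref{em} therefore says that the trace-free Ricci tensor is
\begin{equation}\label{stress}
\ro=-2F^+\circ F^- .
\end{equation}
The first two say that $F^+$ and $F^-$ are closed, which for a section of $\Lambda^\pm$ is the same as being divergence-free.

\begin{prop}\label{scalar}
Every solution of \eqref{em} has constant scalar curvature. Conversely, if \eqref{stress} holds, $s$ is constant, and $F^+$ is closed and nowhere zero, then $(h,F)$ solves \eqref{em}.
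\end{prop}
\begin{proof}
Write $\nabla\cdot T=\sum_j(\nabla_{e_j}T)e_j$, where $\{e_j\}$ is an orthonormal frame. Each $\nabla_{e_j}F^+$ is self-dual, and so commutes with $F^-$. The contracted Bianchi identity and \eqref{stress} thus give
$$
-\tfrac18\grad s=\nabla\cdot(F^+\circ F^-)=F^-(\nabla\cdot F^+)+F^+(\nabla\cdot F^-).
$$
Both claims follow, since $F^+$ is invertible wherever it is non-zero.
\end{proof}

If $h=f^{-2}g$, the standard conformal change formulas \cite[1.159]{bes} are
\begin{align}
\ro_h&=\ro_g+2f^{-1}[\Hess f]_0,\label{confric}\\
s_h&=f^2s_g+6f\tr\Hess f-12|df|^2,\label{confscal}
\end{align}
with the right-hand sides computed using $g$. A K\"ahler metric has $J$-invariant Ricci tensor, so \eqref{confric} has the following well-known consequence.

\begin{prop}\label{potential}
Let $g$ be K\"ahler and $f>0$. Then $f^{-2}g$ has $J$-invariant Ricci tensor if and only if $f$ is a holomorphy potential. \qed
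\end{prop}

Now let $(M,h,J)$ be any Hermitian surface, and put $\Omega=h(J\cdot,\cdot)$. Then
$$
\Lambda^+\otimes\CC=\Lambda^{2,0}\oplus\CC\Omega\oplus\Lambda^{0,2},\qquad
\Lambda^{1,1}_\RR=\RR\Omega\oplus\Lambda^- .
$$
Wedging with $\Omega$ is an isomorphism $\Lambda^1\to\Lambda^3$. Hence there is a unique real $1$-form $\theta$ on $M$, the {\em Lee form}, such that
$$d\Omega=\theta\wedge\Omega .$$
The next lemma is all we need to know about zero sets.

\begin{lem}\label{ode}
Suppose that $\phi:M\to\RR$ satisfies $d\phi=-c\,\phi\,\theta$ for a real constant $c\neq0$. Then either $\phi\equiv0$, or $\phi$ is nowhere zero and $|\phi|^{1/c}h$ is K\"ahler.
\end{lem}
\begin{proof}
Solving the equation along a path from $x$ to $y$ gives
$$\phi(y)=\phi(x)\exp\Big(-c\int_x^y\theta\Big),$$
so $\phi$ vanishes everywhere or nowhere. In the second case $\lambda=|\phi|^{1/c}$ satisfies $d\lambda=-\lambda\theta$, and so $d(\lambda\Omega)=0$.
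\end{proof}

\section{The Structure Theorems}\label{structure}

When $F^+\not\equiv0$, the results of \S\ref{prelim} already suffice. To treat the Einstein case, we write down the Levi-Civita connection of $\Lambda^+$ on a Hermitian surface.

In local holomorphic coordinates, let $\sigma=dz^1\wedge dz^2$, and let $\tau$ be the positive multiple of $\bar\sigma$ for which $\sigma\wedge\tau=\Omega\wedge\Omega$. Extend the inner product complex-bilinearly. The only non-zero products in the frame $(\sigma,\Omega,\tau)$ of $\Lambda^+\otimes\CC$ are then $\langle\sigma,\tau\rangle=\langle\Omega,\Omega\rangle=2$. Since these are constant, there are complex $1$-forms $\alpha,\beta,\gamma$ with
\begin{equation}\label{connection}
\begin{aligned}
\nabla\sigma&=\alpha\otimes\sigma-\beta\otimes\Omega,\\
\nabla\Omega&=\gamma\otimes\sigma+\beta\otimes\tau,\\
\nabla\tau&=-\gamma\otimes\Omega-\alpha\otimes\tau .
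\end{aligned}
\end{equation}
As $\nabla$ is torsion-free, replacing $\otimes$ by $\wedge$ gives $d\sigma$, $d\Omega$ and $d\tau$. Set $\eta=\alpha^{0,1}$.

\begin{lem}\label{types}
The form $\beta$ has type $(1,0)$, and
$$
\beta\wedge\Omega=\alpha\wedge\sigma=\eta\wedge\sigma,\qquad
\db\Omega=\beta\wedge\tau=-2\eta\wedge\Omega .
$$
In particular, $\theta^{0,1}=-2\eta$.
\end{lem}
\begin{proof}
Since $d\sigma=0$, we have $\beta\wedge\Omega=\alpha\wedge\sigma=\eta\wedge\sigma$. This has type $(2,1)$, so $\beta^{0,1}=0$. The $(1,2)$ part of $d\Omega$ is thus $\beta\wedge\tau$. At a given point, choose $(1,0)$-forms $e^1,e^2$ such that $\Omega=\frac i2(e^1\wedge\bar e^1+e^2\wedge\bar e^2)$ and $\beta=p\,e^1$. If $\sigma=q\,e^1\wedge e^2$, then $\tau=\frac1{2q}\bar e^1\wedge\bar e^2$, and
$$
\beta\wedge\Omega=\frac{ip}{2q}\,\bar e^2\wedge\sigma,\qquad
\beta\wedge\tau=-\frac{ip}{q}\,\bar e^2\wedge\Omega .
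$$
Hence $\eta=\frac{ip}{2q}\bar e^2$ and $\beta\wedge\tau=-2\eta\wedge\Omega$.
\end{proof}

Differentiating the first line of \eqref{connection} shows that the curvature $R$ of $\nabla$ satisfies
$$R\sigma=(d\alpha+\beta\wedge\gamma)\otimes\sigma-(d\beta-\alpha\wedge\beta)\otimes\Omega .$$
In terms of the symmetric curvature operator $\cR:\Lambda^2\to\Lambda^2$, we also have $R(X,Y)\sigma=[\sigma,\cR(X\wedge Y)]$, and so $\langle R\sigma,\chi\rangle=\cR([\chi,\sigma])$ for any $2$-form $\chi$. Since $[\tau,\sigma]=2i\Omega$ and $[\Omega,\sigma]=-2i\sigma$, we obtain the structure equations
\begin{equation}\label{cartan}
i\cR(\Omega)=d\alpha+\beta\wedge\gamma,\qquad
i\cR(\sigma)=d\beta-\alpha\wedge\beta .
\end{equation}
The exterior derivative of the second is the Bianchi identity
\begin{equation}\label{bianchi}
d\big(\cR(\sigma)\big)=\alpha\wedge\cR(\sigma)-\beta\wedge\cR(\Omega).
\end{equation}

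\begin{prop}\label{einstein}
If a Hermitian surface $(M,h,J)$ is Einstein, then either $W_+\equiv0$, or $h$ is globally conformal to a K\"ahler metric on $(M,J)$.
\end{prop}
\begin{proof}
Because $h$ is Einstein, $s$ is constant, and $\cR$ maps $\Lambda^+$ to itself by $W_++\frac s{12}$, where $W_+$ is symmetric and trace-free. Since $\beta$ has type $(1,0)$, \eqref{cartan} shows that $\cR(\sigma)$ has no $(0,2)$ part. It follows that
$$
W_+\sigma=w\sigma+u\Omega,\qquad W_+\Omega=v\sigma-2w\Omega+u\tau
$$
for some functions $u,v,w$. Here $w=\langle W_+\sigma,\bar\sigma\rangle/\langle\sigma,\bar\sigma\rangle$ is real and independent of the coordinates, so it is a smooth function on all of $M$. The $(0,2)$ part of the first equation of \eqref{cartan} is
\begin{equation}\label{deta}
\db\eta=iu\tau .
\end{equation}
By Lemma \ref{types}, the terms of \eqref{bianchi} containing $s$ cancel, and what remains is
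\begin{equation}\label{key}
d(w\sigma+u\Omega)=3w\,\eta\wedge\sigma+u\,(\alpha+2\eta)\wedge\Omega .
\end{equation}

The $(1,2)$ part of \eqref{key} is $(\db u-2u\eta)\wedge\Omega=3u\eta\wedge\Omega$, so $\db u=5u\eta$. Applying $\db$ and using \eqref{deta}, we find
$$0=\db(u\eta)=5u\,\eta\wedge\eta+u\,\db\eta=iu^2\tau .$$
Thus $u=0$. Equation \eqref{key} now says that $\db w=3w\eta=-\frac32w\,\theta^{0,1}$. Since $w$ and $\theta$ are real,
$$dw=-\tfrac32\,w\,\theta .$$
By Lemma \ref{ode}, either $|w|^{2/3}h$ is a K\"ahler metric on $M$, or $w\equiv0$. In the latter case $W_+$ annihilates $\sigma$ and $\bar\sigma$; being symmetric and trace-free, it vanishes.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{general}]
Let $(h,F)$ be a strongly Hermitian solution. Its scalar curvature is constant by Proposition \ref{scalar}. Since $F$ has type $(1,1)$, we have $F^+=\phi\,\Omega$ for a real function $\phi$, and $\ro=-2\phi\,J\circ F^-$ commutes with $J$. Moreover,
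$$0=dF^+=(d\phi+\phi\,\theta)\wedge\Omega ,$$
so $d\phi=-\phi\,\theta$. If $\phi\not\equiv0$, Lemma \ref{ode} shows that $\phi$ has constant sign and that $g=|\phi|h$ is a K\"ahler metric on $M$, with $F^+=\pm\omega$. If $\phi\equiv0$, then $h$ is Einstein, and Proposition \ref{einstein} gives either (i) or a K\"ahler metric $g$ conformal to $h$, with $F^+=0\cdot\omega$. For either of these K\"ahler metrics, the function $f>0$ defined by $h=f^{-2}g$ is a holomorphy potential by Proposition \ref{potential}. This gives (ii).

For the converse, $\ro_h$ commutes with $J$ by Proposition \ref{potential}. With $F^+=\omega=f^2\Omega$, equation \eqref{stress} has the unique solution
$$F^-=\tfrac12f^{-2}J\circ\ro_h .$$
This endomorphism is skew, commutes with $J$, and is orthogonal to $J$, so it is indeed an anti-self-dual $2$-form. By Proposition \ref{scalar}, the $J$-invariant pair $(h,\omega+F^-)$ solves \eqref{em}.
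\end{proof}

The compact case follows from the same formulas. The two integrations below go back to Vaisman \cite{vais} and Boyer \cite{boy}, and the use of Bochner's theorem to \cite{lebhem}.

\begin{proof}[Proof of Theorem \ref{compact}]
By the preceding proof, it is enough to show that a compact Einstein Hermitian surface with $W_+\equiv0$ is globally conformally K\"ahler. Since $\cR(\sigma)=\frac s{12}\sigma$, Lemma \ref{types}, \eqref{connection} and \eqref{cartan} give
\begin{align*}
i\,d(\db\Omega)=i\,d(\beta\wedge\tau)
&=i(d\beta-\alpha\wedge\beta)\wedge\tau+i\beta\wedge\gamma\wedge\Omega\\
&=-\tfrac s{12}\,\Omega\wedge\Omega+i\beta\wedge\gamma\wedge\Omega .
\end{align*}
As $\nabla\Omega$ is real, $\gamma$ is a positive multiple of $\bar\beta$. The last term is therefore non-negative, and vanishes only where $\nabla\Omega=0$. If $s\le0$, Stokes' theorem shows that $h$ itself is K\"ahler.

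Suppose that $s>0$. We have $d\theta\wedge\Omega=d^2\Omega=0$, while $(d\theta)^{0,2}=-2\db\eta=0$ by \eqref{deta}. The real form $d\theta$ is thus anti-self-dual, and
$$\int_M|d\theta|^2\,d\mu=-\int_Md\theta\wedge d\theta=0 .$$
Bochner's theorem gives $b_1(M)=0$, so $\theta=d\psi$ for some function $\psi$. Then $e^{-\psi}h$ is K\"ahler.
\end{proof}

For non-Einstein metrics, \cite[Theorem 1]{leb} also allows data of finite differentiability. This refinement, which is not used elsewhere in this note, can be recovered without leaving holomorphic coordinates.

\begin{prop}
Let $(h,F)$ be a strongly Hermitian solution with $h\in C^{2,\epsilon}$, $0<\epsilon<1$, and $F\in C^1$ in the complex atlas. If $h$ is not Einstein, then {\rm (ii)} holds with $g$ and $f$ smooth.
\end{prop}
\begin{proof}
For a $C^2$ metric the contracted Bianchi identity holds distributionally, by approximation, so $s_h$ is still constant. The case $\phi\not\equiv0$ of the proof of Theorem \ref{general} then applies unchanged. Since $d\log f^2=-\theta\in C^{1,\epsilon}$, both $f$ and $g$ are $C^{2,\epsilon}$. The field $\grad_gf$ is smooth, because its $(1,0)$ part is holomorphic.

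Assume that $g\in C^{n,\epsilon}$ with $n\ge2$. Then $df=g(\grad_gf,\cdot)$ gives $f\in C^{n+1,\epsilon}$, and \eqref{confscal} gives $s_g\in C^{n-1,\epsilon}$. Put $L=g^{p\bar q}\partial_p\partial_{\bar q}$ and $D=\log\det(g_{p\bar q})$. Because $g$ is K\"ahler,
$$
LD=-\tfrac12s_g,\qquad Lg_{j\bar k}=\partial_j\partial_{\bar k}D+Q_{j\bar k},
$$
where $Q$ is a smooth expression in $g$ and its first derivatives. Interior Schauder regularity, applied to these two equations in turn, yields $D\in C^{n+1,\epsilon}$ and $g\in C^{n+1,\epsilon}$. Induction completes the proof.
\end{proof}

\section{The Compact Examples}\label{examples}

We now prove Theorem \ref{pairs}. Fix $k\in(0,\frac14)$, let $0<a<b<1$ be the roots of $t(1-t)=k$, and set
$$
\Psi(t)=t^2(1-t)^2-k^2,\qquad g_1=\frac{dt^2}{\Psi}+\Psi\,d\varphi^2 .
$$
The polynomial $\Psi$ is positive on $(a,b)$ and vanishes at the endpoints, where $\Psi'(a)=-\Psi'(b)=2k(b-a)$. Give $\varphi$ the period $4\pi/\Psi'(a)$. Using $\sqrt{t-a}$ and $\sqrt{b-t}$ as radial coordinates at the two ends, we see that $g_1$ and $t$ extend smoothly to a $2$-sphere, whose area is $2\pi/k$.

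Let $g_2$ be the metric of the unit sphere. Then $g=g_1+g_2$ is a K\"ahler metric on $\CP_1\times\CP_1$, with
$$
r_g=-\tfrac12\Psi''g_1+g_2,\qquad \Hess t=\tfrac12\Psi'g_1,\qquad |dt|^2=\Psi .
$$
In particular, $f=t$ is a positive holomorphy potential. For $h=t^{-2}g$, equations \eqref{confric} and \eqref{confscal} give
$$
\ro_h=t^2(g_2-g_1),\qquad s_h=t^2(2-\Psi'')+6t\Psi'-12\Psi=12k^2 .
$$
Theorem \ref{general} therefore provides a solution $(h,F)$. It is not locally homogeneous, since $|\ro_h|_h=2t^4$ is not constant.

The ratio of the areas of the two factors is $1/(2k)$, which takes every value in $(2,\infty)$. After rescaling, and exchanging the factors if necessary, we reach every K\"ahler class in Theorem \ref{pairs}. Each such class also contains a product of round metrics, which gives a homogeneous solution with $f=1$. The two solutions are not isometric, even up to scale, and Theorem \ref{pairs} is proved.

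\section{Concluding Remarks}

Theorem \ref{pairs} is stated in the cited version of \cite{leb} for area ratios greater than $4$. The threshold $2$ requires no new metrics: the sphere assigned area $4\pi(b-a)$ in \cite[\S3]{leb} has area $2\pi(b-a)$. We also note that the substitution $\rho=1/t$ puts these solutions in the form
$$
h=V\,d\varphi^2+\frac{d\rho^2}{V}+\rho^2g_2,\qquad V=\Big(1-\frac1\rho\Big)^2-k^2\rho^2 .
$$
They are thus the regular Euclidean Reissner-Nordstr\"om-de~Sitter metrics considered by Mellor and Moss \cite{mm}.

Finally, our exclusion of zeros of $F^+$ made no use of curvature, and the idea works in every complex dimension $m\ge2$. On a connected Hermitian manifold, define $\theta$ by $d\Omega^{m-1}=(m-1)\,\theta\wedge\Omega^{m-1}$. Suppose that $f\ge0$ is continuous, that $Y=\{f>0\}$ is non-empty, and that $f^2h$ is a $C^1$ K\"ahler metric on $Y$. Then $d\log f^2=-\theta$ on $Y$. Along a smooth path starting in $Y$, the function $\log f$ would therefore stay bounded up to the first zero of $f$, so there can be no such zero. Hence $Y=M$. In \cite[Lemma 3]{leb}, the hypothesis on the Ricci tensor can consequently be dropped, and the bound on the Hausdorff dimension of $f^{-1}(0)$ can be weakened to $f\not\equiv0$.

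\end{document}
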